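\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\XX{{\mathbb X}}
\def\ZZ{{\mathbb Z}}
\def\kk{{\mathbf k}}
\def\mc{\mathcal}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Stab{\mathrm{Stab}}
\def\Perf{\mathrm{Perf}}
\def\cl{\mathrm{cl}}
\def\tor{\mathrm{tor}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Calabi--Yau dimensions of strata of quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haiden realized the moduli spaces of quadratic differentials with simple zeros and poles as spaces of stability conditions on 3-d Calabi--Yau categories. For other strata of finite area, the known construction needs the dimension to be a common multiple of the cone angles, measured in units of $\pi$. We show that any dimension $d\geq 3m+2$ will do, where $m$ is the largest cone angle, and that $d\geq a+b-\gcd(a,b)$ suffices if every angle divides $a$ or $b$. We also prove lower bounds which apply to arbitrary Calabi--Yau categories. They show that the first bound has the right order of growth, that the second is sharp, and that dimension three forces the zeros to be simple, with finitely many possible exceptions.
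\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Stability conditions on CY categories}

The main theorem of Haiden's paper~\cite{hai} identifies the moduli space of marked quadratic differentials with simple zeros and simple poles with a component of the space of stability conditions on a proper 3-d Calabi--Yau (3CY) category. In this paper we allow zeros of any order, and ask which Calabi--Yau dimensions are then possible.

Let $\varphi$ be a quadratic differential with at most simple poles on a compact connected Riemann surface $S$. Let $M\subset S$ be a non-empty finite set containing its zeros and poles. The \textit{index} of $p\in M$ is $m_p:=\mathrm{ord}_p(\varphi)+2$, so the flat metric $|\varphi|$ has cone angle $m_p\pi$ at $p$. Poles have index $1$, marked regular points have index $2$, and zeros have index $\geq 3$. A \textit{stratum} consists of all $(S,M,\varphi)$ with a given list of indices which are, or which are not, squares of abelian differentials. Strata are assumed to be non-empty.

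Write $\mc Q$ for the component containing $\varphi$ of the moduli space of marked flat structures of~\cite{hkk}; the markings are the same as in~\cite{hai}. We call $\mc Q$ a \textit{marked component} of the stratum. The periods of $\sqrt\varphi$ define a local homeomorphism
\[
\mc Q\to\Hom(\Gamma,\CC),\qquad \Gamma:=H_1(S,M;\ZZ\sqrt\varphi).
\]
A triangulated category $\mc D$ with a homomorphism $\cl:K_0(\mc D)\to\Gamma$ \textit{realizes} $\mc Q$ if there is a homeomorphism from $\mc Q$ onto a component of $\Stab(\mc D,\cl)$ which takes periods to central charges. Our first main result is the following.

\begin{theorem}\label{thm1}
Let $\mc Q$ be a marked component of any stratum and $\kk$ any field. Then $\mc Q$ is realized by a proper $d$-CY category over $\kk$ in each of the following cases.
\begin{enumerate}
\item $d\geq a+b-\gcd(a,b)$, where $a,b\geq 2$ and every index divides $a$ or $b$.
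\item $d\geq 3m+2$, where $m$ is the largest index.
\item $d\geq m+3m'+1$, where $m'$ is the largest index which does not divide $m$.
\end{enumerate}
Moreover, $\cl$ is an isomorphism, and the stable objects are the graded saddle connections and the graded flat cylinders with an irreducible local system. For this last assertion we exclude the case of (1) in which $d=a+b-\gcd(a,b)$ is even, $\mathrm{char}(\kk)\neq 2$, and $\varphi$ is not a square.
\end{theorem}

As in~\cite{hai}, \textit{proper} means that there is a generator with finite-dimensional Ext-algebra, and a \textit{$d$-CY structure} is a map from the cyclic complex to $\kk[-d]$ which induces non-degenerate pairings.

\subsubsection{Construction of the categories.}
We show that the wrapped Fukaya category of $S\setminus M$ is linear over the ring
\[
R=\kk[u_p:p\in M]/(u_pu_q:p\neq q),
\]
and then tensor it over $R$ with a finite free dg $R$-algebra $B$ supported at the origin. Such a $B$ amounts to one algebra $B\otimes_R\kk$ together with a one-parameter deformation for each $p$. Since $R$ is the ring of functions on a union of coordinate axes, \textit{these deformations need not be compatible with each other}. This freedom is what makes a linear bound possible.

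Informally, $B\otimes_R\kk$ is the cohomology of a $(d-1)$-manifold which is an $S^{m_p-1}$-bundle for every $p$. In case (1) the manifold is $(S^{a-1}\times S^{b-1})/S^{\gcd(a,b)-1}$, and in case (2) it is a connected sum of products of spheres.

\subsubsection{Relation to work of Haiden and Christ--Haiden--Qiu.}
Haiden's theorem is the case $a=b=d=3$. Christ--Haiden--Qiu~\cite[Theorem 1.1]{chq2} extended his construction to all strata, for $d\geq3$ a common multiple of the indices. For even $d$ their Calabi--Yau structure requires an orientability hypothesis. Their range of dimensions is the case $a=b=d$ of Theorem~\ref{thm1}. If all of $3,\ldots,m$ occur as indices, it begins at $e^{(1+o(1))m}$, whereas ours contains every $d\geq 3m+2$.

Products of spheres were used as fibers in~\cite{chq1}, for differentials of infinite area. The tilting methods of that paper do not apply in finite area. As in~\cite{hai,chq2}, we obtain stability conditions by transferring those of Haiden--Katzarkov--Kontsevich~\cite{hkk} from the wrapped Fukaya category, which is not proper. We do not use the curved deformations or the Calabi--Yau structures of~\cite{hai,chq2}.

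\subsection{Lower bounds}

Our second main result bounds $d$ from below. It assumes nothing about how the category was constructed or what its stable objects are.

\begin{theorem}\label{thm2}
Suppose that every marked component of a stratum is realized by some $\Hom$-finite triangulated category with Serre functor $[d]$.
\begin{enumerate}
\item If there are at least three zeros, and the differentials are not holomorphic of genus two, then
\[
d\geq m_p+m_q-\gcd(m_p,m_q)
\]
for any two zeros $p\neq q$.
\item If the largest index $m$ is at least $11$, then $d\geq m/2-1$.
\end{enumerate}
\end{theorem}

Each inequality is proved for one explicitly constructed component. Call a stratum \textit{$d$-CY} if each of its marked components is realized by a proper $d$-CY category.

\begin{coro}\label{coro}
\begin{enumerate}
\item Consider a stratum as in Theorem~\ref{thm2}(1). Suppose that it has two zeros, of indices $a$ and $b$, such that every index divides $a$ or $b$. Then it is $d$-CY if and only if $d\geq a+b-\gcd(a,b)$.
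\item For every stratum with $m\geq 11$, the least $d$ for which it is $d$-CY lies between $m/2-1$ and $3m+2$.
\item With finitely many exceptions, a stratum without marked regular points is 3CY if and only if all its zeros are simple.
\end{enumerate}
\end{coro}

For (3), note that only finitely many such strata have $m\leq 10$ and at most two zeros. Exceptions do occur: abelian differentials of genus two with a double zero are the double covers of quadratic differentials on the sphere with one simple zero. The following table gives some instances of (1).
\begin{center}
\begin{tabular}{l|c|c}
Stratum & lcm of indices & least $d$\\ \hline
quadratic, simple and double zeros & $12$ & $6$\\
quadratic, simple and triple zeros & $15$ & $7$\\
abelian, simple zeros & $4$ & $4$\\
abelian, simple and double zeros & $12$ & $8$
\end{tabular}
\end{center}

We do not determine the least $d$ for every stratum. Two zeros of indices $m$ and $m-1$, together with any third zero, force $d\geq 2m-2$ in genus $\geq3$. So the best coefficient of $m$ in Theorem~\ref{thm1}(2) lies between $2$ and $3$, and we do not know its value.

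\subsection{Outline}

In Section~\ref{sec_cross} we put an $R$-linear structure and a trace on the wrapped Fukaya category. In Section~\ref{sec_cy} we construct the algebras $B$ and the Calabi--Yau categories. Section~\ref{sec_stab} contains a transfer result for stability conditions and the proof of Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~\ref{sec_lower}. A combinatorial lemma needed in Section~\ref{sec_cy} is deferred to Appendix~\ref{sec_matching}.

\section{The wrapped Fukaya category over a coordinate cross}
\label{sec_cross}

Throughout this section we fix $(S,M,\varphi)$ and, for each $p\in M$, a multiple $n_p=r_pm_p\geq 2$ of its index. We introduce a grading which is so fine that the $R$-linear structure and the trace both exist for degree reasons.

\subsection{Arcs and weights}

Choose a triangulation $\XX$ of $S$ by saddle connections, for instance a Delaunay triangulation, and give each edge a grading and an orientation. The wrapped Fukaya category $\mc F$ is generated by a minimal $A_\infty$-category $\mc F_\XX$ whose objects are the edges; see~\cite[Section 3]{hkk} or~\cite[Section 3.1]{hai}. A basis of morphisms consists of the identities and the \textit{boundary paths}. These turn around a point of $M$ in a fixed direction, from an end of an edge to an end of an edge. The product is concatenation, the higher products count immersed disks, and a full turn around $p$ has degree $m_p$.

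Put $\varepsilon(e)=0$ if $e$ is the initial end of an edge and $\varepsilon(e)=1$ if it is the terminal end. A boundary path $a$ from $e$ to $e'$ has the \textit{parity}
\begin{equation}\label{parity}
\pi(a)=|a|+\varepsilon(e)+\varepsilon(e')\in\ZZ/2,
\end{equation}
which records the monodromy of $\sqrt\varphi$ along $a$~\cite[Section 3.2]{hai}. Following~\cite{hai}, we work with $\ZZ\times\ZZ/2$-graded complexes and the sign rule
\begin{equation}\label{sign}
a\otimes b\mapsto(-1)^{|a||b|+\pi(a)\pi(b)}\,b\otimes a.
\end{equation}
Commutators, tensor products of algebras, and Hochschild complexes are all formed with this rule. We write $\iota$ for the involution $a\mapsto(-1)^{\pi(a)}a$.

Regard $S$ as an orbifold with a point of order $r_p$ at each $p$. In orbifold charts the cone angles are $n_p\pi\geq 2\pi$. Hence the orbifold universal cover $\widetilde S$ is a CAT(0) plane~\cite[Chapter III.$\mc G$]{bh}, and every lifted triangle has three distinct vertices. Let $\widetilde M$ be the preimage of $M$ and let $L=\bigoplus_{p\in M}\ZZ\ell_p$. Adding up the winding numbers around the points above each $p$ gives a surjection
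\[
\pi_1(\widetilde S\setminus\widetilde M)\to L
\]
which is invariant under conjugation by $\pi_1(S\setminus M)$. Let $\Pi$ be the quotient of $\pi_1(S\setminus M)$ by its kernel. Then $L$ is a central subgroup of $\Pi$, and the monodromy of $\sqrt\varphi$ factors through $\Pi$.

Lift each edge to the $\Pi$-cover of $S\setminus M$, above the sheet of $\sqrt\varphi$ determined by its grading and orientation. Every boundary path acquires a \textit{weight} in $\Pi$, which determines its parity. The $A_\infty$-operations preserve weights because disks lift. Let $F$ be a $\Pi$-graded dg algebra quasi-isomorphic to the endomorphism algebra of the sum of the edges.

For an end $e$ at $p$, let $c_e$ be the boundary path which starts at $e$ and makes $r_p$ full turns. It has degree $n_p$ and, with the appropriate sign for winding numbers, weight $\ell_p$. By~\eqref{parity} and~\eqref{sign}, the element
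\begin{equation}\label{up}
u_p:=\sum_{e\text{ at }p}(-1)^{n_p\varepsilon(e)}c_e
\end{equation}
is central in $H^\bullet F$. These elements generate the commutative algebra
\[
R=\kk[u_p:p\in M]/(u_pu_q:p\neq q),\qquad |u_p|=n_p,\quad \pi(u_p)=n_p \bmod 2,
\]
and $H^\bullet F$ is a finitely generated $R$-module. The \textit{excess} of an element of degree $i$ and weight $\sum j_p\ell_p\in L$ is $i-\sum j_pn_p$. Thus $R$ is concentrated in excess zero.

\subsection{Hochschild complexes}

Denote by $CC^\bullet(F)_L$ and $CC_\bullet(F)_L$ the direct sums of the parts of the Hochschild cochain and chain complexes whose weights lie in $L$. The full Hochschild cohomology of $\mc F$ is computed in~\cite{bk}. We need only the following.

\begin{lemma}\label{lem_hh}
\begin{enumerate}
\item The cohomology of $CC^\bullet(F)_L$ vanishes in negative excess, and in excess zero it maps isomorphically onto $R\subset H^\bullet F$.
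\item The cohomology of $CC_\bullet(F)_L$ vanishes in positive excess. In excess zero and weight zero it is spanned by the classes of the identities $1_X$. In excess zero and weight $j\ell_p$, $j>0$, it is the span of the $c_e^j$, $e$ at $p$, modulo commutators with the corners at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite[Section 3]{hkk}, $\mc F$ is the homotopy colimit, over the graph dual to $\XX$, of one category $\mc F_T$ for each triangle $T$ and one copy of $\kk$ for each edge. Here $\mc F_T$ is Morita equivalent to the $A_2$ quiver $a:X\to Y$ formed by any corner of $T$. The diagonal bimodule of a homotopy colimit is the colimit of the induced diagonal bimodules. The comparison map preserves weights, so there are exact triangles
\begin{gather*}
CC^\bullet(F)_L\to\bigoplus_TCC^\bullet(\mc F_T,F)_L\to\bigoplus_{X\in\XX}\End(X)_L,\\
\bigoplus_{X\in\XX}\End(X)_L\to\bigoplus_TCC_\bullet(\mc F_T,F)_L\to CC_\bullet(F)_L.
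\end{gather*}

To compute the terms belonging to $T$ we may use the sides of a single lift of $T$, because a change of lifts only conjugates total weights. A boundary path between two of these sides has weight in $L$ exactly if it connects them in $\widetilde S$. Therefore $\End(X)_L$ has a basis consisting of $1_X$ and the powers of $c_e$ for the two ends $e$ of $X$. Likewise $\Hom(X,Y)_L$ and $\Hom(Y,X)_L$ are free of rank one over $\kk[u_p]$, where $p$ is the vertex of the corner $a$. They are generated by $a$ and by the path $b$ with $ba=c_e$.

The two Hochschild complexes of $\mc F_T$ are the fiber of the first, and the cone of the second, of the commutator maps
\begin{align*}
[a,-]&:\End(X)_L\oplus\End(Y)_L\to\Hom(X,Y)_L,\\
[a,-]&:\Hom(Y,X)_L\to\End(X)_L\oplus\End(Y)_L.
\end{align*}
The first map is surjective and the second is injective. So both complexes have cohomology only in excess zero, and the vanishing statements follow.

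The kernel of the first map consists of the triples of endomorphisms of the sides which commute with all three corners, since such a triple is determined by two of its entries. Thus the excess zero part in (1) consists of the elements of $\bigoplus_X\End(X)_L$ which commute with every corner. As $S$ and the link of each vertex are connected, these form $R$.

The cokernel of the second map is spanned by identities in weight zero. In weight $j\ell_p$ it has one basis vector for each corner of $T$ at $p$, represented up to sign by $c_e^j$ for either end $e$ at that corner. This gives (2).
\end{proof}

\subsection{Linear structure and trace}

\begin{prop}\label{prop_linear}
Up to quasi-isomorphism, $F$ is a $\Pi$-graded $R$-algebra in which $u_p$ acts on cohomology by~\eqref{up}.
\end{prop}

\begin{proof}
Let $\mc V$ be the derived $\infty$-category of $L$-graded complexes, with the symmetry~\eqref{sign}. The same rule makes the derived category $\mc W$ of $\Pi$-graded complexes into a $\mc V$-linear monoidal category. Hence $F$-bimodules in $\mc W$ also form a $\mc V$-linear monoidal category. The endomorphisms of its unit form an $E_2$-algebra $\mc Z$ in $\mc V$, whose underlying object is $CC^\bullet(F)_L$.

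The t-structure on $\mc V$ defined by excess is compatible with tensor products. So the truncation $\tau_{\leq0}\mc Z\to\mc Z$ is a map of $E_2$-algebras. By Lemma~\ref{lem_hh}(1) its source lies in the heart, where $E_2$-algebras are ordinary commutative algebras, and it equals $R$.

An $E_2$-map $R\to\mc Z$ gives a monoidal functor from $R$-modules to $F$-bimodules~\cite[Sections 4.8.5 and 5.3]{lurie}. The category of $F$-modules in $\mc W$ thereby becomes tensored over $\mathrm{Mod}_R(\mc W)$. The endomorphism algebra of the free module, taken in $\mathrm{Mod}_R(\mc W)$, is the required lift of $F$.
\end{proof}

From now on tensor products over $R$ are derived. For a dg $R$-module $N$ put
\[
N_\tor:=\mathrm{fib}\Big(N\to\bigoplus_{p\in M}N[u_p^{-1}]\Big)\simeq N\otimes_RR_\tor.
\]
Let $C(F/R)$ be the cyclic complex of $F$ over $R$, that is, the homotopy orbits of the circle acting on the relative Hochschild complex $CC_\bullet(F/R)$.

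\begin{prop}\label{prop_trace}
There is an even $\kk$-linear map $\tau:C(F/R)_\tor\to\kk[-1]$ such that the pairing
\[
F_\tor\otimes_RF\to F_\tor\to C(F/R)_\tor\xrightarrow{\ \tau\ }\kk[-1]
\]
induces a quasi-isomorphism of $R$-modules $F_\tor\to\Hom_\kk(F,\kk)[-1]$.
\end{prop}

\begin{proof}
The cyclic complex is a direct sum over the conjugacy classes of $\Pi$. Let $C$ be the summand with weights in $L$. We have
\[
CC_\bullet(F/R)_L\simeq CC_\bullet(F)_L\otimes_{CC_\bullet(R)}R,
\]
and $CC_\bullet(R)$ lies in excess $\leq 0$, with cohomology $R$ in excess zero. Neither this base change nor the passage to homotopy orbits changes the top cohomology. Hence Lemma~\ref{lem_hh}(2) holds for $C$ as well.

The algebra $H^\bullet F[u_p^{-1}]$ has a basis of paths around $p$ between ends of edges. These are the boundary paths, their inverses, and a constant path $1_e$ for each end $e$. If $a$ is a corner from $e$ to $e'$, then the commutator of $a$ and $a^{-1}$ gives the relation
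\[
[1_{e'}]=(-1)^{|a|+\pi(a)}[1_e]=(-1)^{\varepsilon(e)+\varepsilon(e')}[1_e].
\]
By Lemma~\ref{lem_hh}(2), there is therefore a functional on the weight zero part of $\bigoplus_pH^0C[u_p^{-1}]$ with $[1_e]\mapsto(-1)^{\varepsilon(e)}$. It vanishes on the image of $H^0C$, because $1_X$ maps to the sum of the constant paths at the two ends of $X$. So it descends to the weight zero part of $H^1C_\tor$. Extend it by zero on the other summands to obtain $\tau$.

The map $H^\bullet F\to\bigoplus_pH^\bullet F[u_p^{-1}]$ is injective, and its cokernel is $H^\bullet F_\tor[1]$. A basis of the cokernel consists of the inverses of the boundary paths and one constant path for each edge. Up to signs, this basis is dual under the pairing to the basis of $H^\bullet F$ given by boundary paths and identities. Since $H^\bullet F$ is finite-dimensional in each degree, the claim follows.
\end{proof}

\section{CY categories of surfaces}
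\label{sec_cy}

In Subsection~\ref{subsec_fiber} we show that suitable base changes of $F$ are proper and Calabi--Yau. The remaining two subsections provide the algebras by which we base change. From now on we forget weights and retain only degree and parity.

\subsection{Fiber algebras}
\label{subsec_fiber}

Let $\mathfrak m\subset R$ be the ideal generated by the $u_p$.

\begin{df}\label{def_fiber}
A \textbf{fiber algebra} is a dg $R$-algebra $(B,\partial)$ such that
\begin{enumerate}
\item $B$ has a finite $R$-basis consisting of $1$ and of elements of positive degree, and $\partial B\subset\mathfrak mB$;
\item $B[u_p^{-1}]$ is acyclic for all $p\in M$.
\end{enumerate}
It is \textbf{symmetric of type $(j,\epsilon)$} if there is an $R$-linear chain map $\mathrm{tr}:B\to R$, of degree $-j$ and parity $\epsilon$, which vanishes on commutators and for which the pairing $\mathrm{tr}(bb')$ is perfect.
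\end{df}

Put $D:=F\otimes_RB$. We write $\Perf(D)$ for the category of perfect modules over $D$ with its parity forgotten. We write $\Perf^{\mathrm{ev}}(D)$ for the category of $\ZZ\times\ZZ/2$-graded perfect modules and morphisms of even parity.

\begin{prop}\label{prop_cy}
Let $B$ be a symmetric fiber algebra of type $(d-1,\epsilon)$.
\begin{enumerate}
\item For a right $F$-module $X$, the cone of $X\to X\otimes_FD$ is a finite iterated extension of $F$-modules of the form $X[-i]$ or $\iota X[-i]$ with $i\geq 1$.
\item The categories $\Perf(D)$ and $\Perf^{\mathrm{ev}}(D)$ are proper.
\item If $\epsilon=1$ or $\mathrm{char}(\kk)=2$, or if $F$ and $B$ are purely of even parity, then $\Perf(D)$ is $d$-CY. If $\epsilon=0$, then $\Perf^{\mathrm{ev}}(D)$ is $d$-CY.
\end{enumerate}
\end{prop}

\begin{proof}
Since $n_p\geq 2$, the differential of a basis element of $B$ involves only basis elements of lower degree. So $B/R$ is an iterated extension of free modules of rank one, generated in positive degrees. Tensoring with $F$ gives (1), where a generator of odd parity twists the diagonal bimodule by $\iota$. It also shows that $H^\bullet D$ is finitely generated over the Noetherian ring $R$. As $D[u_p^{-1}]$ is acyclic for each $p$, the space $H^\bullet D$ is finite-dimensional. This proves (2).

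The formula $b_0\otimes\cdots\otimes b_n\mapsto\mathrm{tr}(b_0\cdots b_n)$ defines a map of cyclic objects. Hence it gives a circle-equivariant map
\[
CC_\bullet(D/R)\simeq CC_\bullet(F/R)\otimes_RCC_\bullet(B/R)\to CC_\bullet(F/R)[1-d].
\]
The source becomes acyclic when any $u_p$ is inverted. We therefore obtain a functional
\[
C(D/\kk)\to C(D/R)\simeq C(D/R)_\tor\to C(F/R)_\tor[1-d]\xrightarrow{\ \tau\ }\kk[-d]
\]
of parity $\epsilon$. The map from $D$ to its shifted dual which it induces is
\[
D\simeq F_\tor\otimes_RB\to\Hom_\kk(F,\kk)\otimes_R\Hom_R(B,R)[-d]\simeq\Hom_\kk(D,\kk)[-d].
\]
This is a quasi-isomorphism by Proposition~\ref{prop_trace}. Thus $D$, and with it the bigraded category of its perfect modules, is Calabi--Yau for the sign rule~\eqref{sign}.

It remains to compare with the usual signs. Moving $a_0$ past the other entries of a chain of total parity $\epsilon$ produces the extra sign $(-1)^{\pi(a_0)(\epsilon+\pi(a_0))}$. This sign is trivial under each of the first three hypotheses in (3). If $\epsilon=0$, we restrict the functional to chains of morphisms of even parity. There the extra sign is trivial, and the pairing remains non-degenerate because it is even.
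\end{proof}

\subsection{Two indices}

\begin{prop}\label{prop_two}
Suppose that each $n_p$ equals $a$ or $b$, where $a\geq b\geq2$, and put $d_0=a+b-\gcd(a,b)$. There is a symmetric fiber algebra of type $(d_0-1,\,d_0\bmod 2)$, and one of type $(d-1,1)$ for every $d>d_0$.
\end{prop}

\begin{proof}
Let $h=\gcd(a,b)$. Let $u$ be the sum of the $u_p$ with $n_p=a$, and $v$ the sum of the other $u_p$. Consider the commutative dg algebra
\[
B=R[x]/(x^{b/h}-v)\otimes\Lambda(y),\qquad \partial y=x^{a/h}-u,
\]
where $x$ has bi-degree $(h,h)$ and $y$ has bi-degree $(a-1,a)$. It has the basis $x^i,x^iy$ with $0\leq i<b/h$, and $\partial y\in\mathfrak mB$ because $a\geq b$.

Invert $u_p$. If $n_p=a$, then $u$ becomes invertible and $x$ nilpotent. Otherwise $u$ becomes zero and $x$ invertible. In both cases $\partial y$ is invertible, so the localization is acyclic. The coefficient of $x^{b/h-1}y$ is a trace of the stated type.

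For $d>d_0$, tensor $B$ with $\kk\langle z\rangle/z^2$, where $|z|=d-d_0$ and $\pi(z)=d_0+1$, and take the coefficient of $x^{b/h-1}yz$.
\end{proof}

\subsection{Arbitrary indices}

\begin{lemma}\label{lem_wedge}
Let $n\geq 2$, and let $N$ be the even one of the numbers $3n-1$ and $3n$. There is a dg $R$-algebra $A$ which satisfies Definition~\ref{def_fiber}(1), has its basis in degrees $\leq N$, and for which $A[u_p^{-1}]$ is acyclic whenever $n_p\leq n$.
\end{lemma}

\begin{proof}
Call $|v|+\pi(v)\in\ZZ/2$ the \textit{total parity} of $v$. Let $V$ be a vector space with the following basis: an element $v_i^s$ of degree $i$ and total parity $s$ for all $1\leq i\leq N$ and $s\in\ZZ/2$, and one further element $w$ of degree $1$ and total parity $1$. Give $\kk\oplus V$ the product with $V^2=0$. We deform this algebra along each axis separately.

Suppose $n_p\leq n$, and put $r=\lfloor (N+1)/n_p\rfloor\geq3$ and $\xi=v^1_{rn_p-1}$. We claim that the basis elements other than $\xi$ can be divided into pairs $(v,v')$ of opposite total parity such that
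\begin{equation}\label{pairs}
|v'|-|v|=jn_p-1\qquad\text{for some }1\leq j<r.
\end{equation}
Apply Lemma~\ref{lem_matching} with $\alpha=n_p-1$. Each of its pairs $\{i,i'\}$ gives two pairs $(v_i^s,v_{i'}^{s+1})$, with $j=1$ or $2$. We have $|\xi|+\alpha\geq N$, and $N$ is not paired with $N-\alpha$. So the partner of $\xi$ has lower degree than $\xi$, namely $(r-1)n_p$ or $(r-2)n_p$. Pair this partner with $w$ instead. This proves the claim.

Let $K_j=\kk[u_p]\otimes\Lambda(\xi_j)$, $\partial\xi_j=u_p^j$, be the Koszul algebra. For $j<r$ it is a module over $K_r$ through $\xi_r\mapsto\xi_ju_p^{r-j}$. Identify $\xi$ with $\xi_r$. For each pair as in~\eqref{pairs}, identify $\kk[u_p]v\oplus\kk[u_p]v'$ with a shifted copy of $K_j$ by setting $v'=\xi_jv$. Let $A_p$ be the trivial square-zero extension of $K_r$ by the direct sum of these modules.

The underlying graded module of $A_p$ is $\kk[u_p]\otimes(\kk\oplus V)$. Modulo $u_p$, the differential and all products of elements of $V$ vanish, because $1\leq j<r$. Moreover $A_p[u_p^{-1}]$ is acyclic, since $\partial\xi=u_p^r$.

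If $n_p>n$, let $A_p$ be the constant deformation. Finally let $A$ be the fiber product of all the $A_p$ over $\kk\oplus V$. Since $R$ is the fiber product of the $\kk[u_p]$ over $\kk$, the underlying graded module of $A$ is $R\otimes(\kk\oplus V)$, and $A[u_p^{-1}]=A_p[u_p^{-1}]$.
\end{proof}

To produce a trace we use trivial extensions. These are Koszul dual to Calabi--Yau completions, on which Ikeda--Qiu~\cite{iq} induce stability conditions.

\begin{prop}\label{prop_many}
There is a symmetric fiber algebra of type $(d-1,1)$ in each of the following cases.
\begin{enumerate}
\item All $n_p$ are at most $m$, and $d\geq 3m+2$.
\item Each $n_p$ is either equal to $m$ or at most $m'$, where $2\leq m'<m$, and $d\geq m+3m'+1$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), let $A'$ be the algebra $A$ of Lemma~\ref{lem_wedge} for $n=m$. In case (2), take $A$ for $n=m'$ and let $A'=A\otimes\Lambda(y)$, where $\partial y$ is the sum of the $u_p$ with $n_p=m$. In both cases $A'$ is a fiber algebra with basis in degrees $\leq d-2$.

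Let $B$ be the trivial square-zero extension of $A'$ by the bimodule $\Hom_R(A',R)$, shifted so that the dual of $1$ has bi-degree $(d-1,1)$. The new basis elements have degree at least $1$. Each $B[u_p^{-1}]$ is acyclic because its unit is exact. The trace is $(a,f)\mapsto f(1)$.
\end{proof}

\section{Stability conditions}
\label{sec_stab}

We now transfer stability conditions from $\mc F$ to the categories of the previous section. The transfer theorem of~\cite[Section 4.2]{hai} identifies the hearts on the two sides. Our fiber algebras may have generators of degree one, which enlarge the heart, so we work with stable objects instead.

\subsection{Conventions}

Stability conditions $\sigma=(Z,\mc P)$ are required to have the support property: $\|\cl(E)\|\leq C|Z(E)|$ for semistable $E$. Phases are normalized by $\mc P(\phi+1)=\mc P(\phi)[1]$. Each $\mc P(\phi)$ has finite length. For a fixed object, stability is an open condition and semistability is a closed one~\cite[Section 7]{bs}.

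We use two results of Bridgeland~\cite[Theorem 7.1 and Lemma 6.4]{bri}. First, the map $\sigma\mapsto Z$ has a local section through $\sigma$ over a ball whose radius depends only on $C$, and along this section the slicings stay within distance $1/8$ of $\mc P$. Second, two stability conditions with the same central charge coincide if their slicings are at distance less than $1$.

\begin{theorem}[{\cite[Section 5]{hkk}}]\label{thm_hkk}
We have $K_0(\mc F)=\Gamma$, and $\mc F$ realizes $\mc Q$. The stable objects of phase $\phi$ are the graded saddle connections of phase $\phi$ and the graded flat cylinders of phase $\phi$ with an irreducible local system.
\end{theorem}

The involution $\iota$ fixes every isomorphism class in $\mc F$~\cite[Section 3.2]{hai}, so it fixes these stability conditions.

\subsection{Transfer along adjunctions}

\begin{lemma}\label{lem_component}
Let $\mc Q$ be a component of $\Stab(\mc C)$, and let $\sigma\mapsto\sigma'$ be a map $\mc Q\to\Stab(\mc D)$ which preserves central charges and distances between slicings. Suppose that every $\sigma$-semistable class has a positive multiple which is a $\sigma'$-semistable class. Then the map is a homeomorphism onto a component.
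\end{lemma}

\begin{proof}
The map is injective and continuous, and it commutes with the local homeomorphisms to $\Hom(\Gamma,\CC)$. So it is an open embedding. Suppose that $\sigma_n'$ converges to $\omega$. Then the $\sigma_n'$, and hence the $\sigma_n$, have a common support constant. For large $n$ we can therefore deform $\sigma_n$ to some $\sigma\in\mc Q$ with the same central charge as $\omega$, moving the slicing by at most $1/8$. It follows that $\sigma'=\omega$, so the image is closed.
\end{proof}

\begin{prop}\label{prop_transfer}
Let $G:\mc C\to\mc D$ be an exact functor with right adjoint $U$, whose image generates $\mc D$ under cones. Let $\mc Q$ be a component of $\Stab(\mc C)$. Suppose that for all $(Z,\mc P)\in\mc Q$ and $X\in\mc P(\phi)$, the cone of $X\to UGX$ lies in $\mc P(\leq\phi-1)$.

Then $K_0(G)$ is an isomorphism, and there is a homeomorphism $\sigma\mapsto\sigma'$ from $\mc Q$ onto a component of $\Stab(\mc D)$ which preserves central charges. The functor $G$ gives a bijection between $\sigma$-stable and $\sigma'$-stable objects.
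\end{prop}

\begin{proof}
Fix $\sigma\in\mc Q$. By adjunction, for semistable $X$ and $Y$ we have
\begin{equation}\label{homs}
\Hom(X,Y)\xrightarrow{\ \cong\ }\Hom(GX,GY)\qquad\text{if }\phi(X)>\phi(Y)-1.
\end{equation}
Let $\mc P'(\phi)$ be the extension closure of $G\mc P(\phi)$. By~\eqref{homs} there are no non-zero morphisms from $\mc P'(\phi)$ to $\mc P'(\psi)$ when $\phi>\psi$.

Every $E\in\mc D$ has a filtration with successive factors $GX_1,\ldots,GX_n$, where $X_i$ is stable of some phase $\phi_i$. Call $\sum|Z(X_i)|$ the mass of the filtration. Suppose that $\phi_i<\phi_{i+1}$ for some $i$. By~\eqref{homs}, the connecting morphism $GX_{i+1}\to GX_i[1]$ comes from some $f:X_{i+1}\to X_i[1]$. If $f=0$, we exchange the two factors. Otherwise we form the extension $X_i\to Y\to X_{i+1}$ classified by $f$, and replace $X_i,X_{i+1}$ by the stable factors of $Y$.

The second move strictly decreases the mass. Indeed, $f\neq0$ implies $\phi_{i+1}\leq\phi_i+1$. If equality holds, then $f$ is invertible and $Y=0$. If not, let $\lambda:\CC\to\RR$ be the linear function with value $1$ at $e^{\sqrt{-1}\pi\phi_i}$ and at $e^{\sqrt{-1}\pi\phi_{i+1}}$. The stable factors $Y_j$ of $Y$ have phases in $[\phi_i,\phi_{i+1}]$, so
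\[
\sum|Z(Y_j)|\leq\lambda(Z(Y))=|Z(X_i)|+|Z(X_{i+1})|.
\]
In the case of equality only the two extreme phases occur, and both do. Then $Y$ receives a non-zero map from a stable object of phase $\phi_{i+1}$. That object maps isomorphically to $X_{i+1}$, which contradicts $f\neq 0$.

By the support property, the mass takes only finitely many values below any bound. So after finitely many moves we have $\phi_1\geq\cdots\geq\phi_n$. Thus $\mc P'$ is a slicing.

By~\eqref{homs}, the objects $GX$ with $X$ stable of phase $\phi$ are pairwise $\Hom$-orthogonal, and their endomorphism rings are division rings. Hence $\mc P'(\phi)$ is an abelian category of finite length with exactly these simple objects~\cite[1.2]{ringel}. It follows that the $X_i$ in a sorted filtration are determined by $E$ up to order. Since the moves preserve $\sum[X_i]\in K_0(\mc C)$, this sum is the same for all filtrations of $E$. It is additive in exact triangles and defines an inverse to $K_0(G)$.

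Thus $\sigma'=(Z,\mc P')$ is a stability condition with the stated stable objects. The functor $G$ preserves Harder--Narasimhan filtrations, and the distance between two slicings can be computed on the stable objects of either one~\cite[Lemma 6.1]{bri}. So $\sigma\mapsto\sigma'$ preserves distances, and Lemma~\ref{lem_component} applies.
\end{proof}

\subsection{Proof of the first main theorem}

\begin{proof}[Proof of Theorem~\ref{thm1}]
In case (1), let $n_p\in\{a,b\}$ be a multiple of $m_p$. If $\varphi$ is a square, all indices are even. We may then assume that $a$ and $b$ are even, replacing an odd one by the other. In case (2) we may assume $m\geq 2$, since $m=1$ is covered by (1), and we take $n_p=\max(m_p,2)$. In case (3) we take $n_p=m$ if $m_p$ divides $m$, and $n_p=m_p$ otherwise. Propositions~\ref{prop_two} and~\ref{prop_many} provide a symmetric fiber algebra $B$ of type $(d-1,\epsilon)$. Put $D=F\otimes_RB$.

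A triangulated category with a bounded t-structure is idempotent complete~\cite{lc}, so $\mc F=\Perf(F)$. Let $G=-\otimes_FD$, and let $\mc D$ be the triangulated hull of its image. Restriction of scalars is right adjoint to $G$. The hypothesis of Proposition~\ref{prop_transfer} holds by Proposition~\ref{prop_cy}(1) and $\iota$-invariance. Together with Theorem~\ref{thm_hkk}, this shows that $K_0(\mc D)=\Gamma$ and that $\mc D$ realizes $\mc Q$, with the stated stable objects. In particular $\mc D=\Perf(D)$. By Proposition~\ref{prop_cy} it is proper, and it is $d$-CY outside the case excluded at the end of the theorem.

In that case $\epsilon=0$ and $\mathrm{char}(\kk)\neq 2$, and we use the proper $d$-CY category $\Perf^{\mathrm{ev}}(D)$. It is the category of $\iota$-equivariant objects of $\mc D$. Pull back the class map and the slicings from $\mc D$ along the forgetful functor. The slicings are $\iota$-invariant, so Harder--Narasimhan filtrations lift to equivariant objects, and we obtain stability conditions~\cite{pol,mms}. For every $E\in\mc D$, the object $E\oplus\iota E$ is equivariant, has the same phases as $E$, and has twice its class. Hence Lemma~\ref{lem_component} applies, and $\Perf^{\mathrm{ev}}(D)$ realizes $\mc Q$.
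\end{proof}

\section{Lower bounds}
\label{sec_lower}

Let $\mc D$ be any category which realizes $\mc Q$. We first compare its semistable classes with those of $\mc F$, using only the fact that the two have the same period map. We then go to a region of $\mc Q$ where two saddle connections are very short, and rotate one of them around the other. This constrains the degrees of the morphisms between the corresponding objects of $\mc D$.

\subsection{Semistable classes and the period map}

For a stability condition $\sigma$ and $\phi\in\RR$, let $K_\phi(\sigma)\subset\Gamma_\RR$ be the convex hull of all limits of sequences $\cl(E_n)/|Z(E_n)|$, where the $E_n$ are semistable and their phases tend to $\phi$. It is compact by the support property. The following lemma is analogous to the description, due to Thurston and Minsky--Weiss~\cite{mw}, of the flat structures with a given horizontal foliation.

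\begin{lemma}\label{lem_cone}
Suppose that two categories realize $\mc Q$, and let $\sigma,\omega$ be their stability conditions at the same point. If $E$ is $\sigma$-semistable of phase $\phi$, then $\cl(E)/|Z(E)|\in K_\phi(\omega)$.
\end{lemma}

\begin{proof}
After a rotation we may take $\phi=0$. Suppose the claim is false. Since $\re Z=1$ on $K_0(\omega)$ and at $\cl(E)/|Z(E)|$, there is a linear function $w:\Gamma_\RR\to\RR$ which is positive on $K_0(\omega)$ and has $w(E)\leq 0$. Consider the path
\[
Z_s=(1-s)\re Z+sw+i\im Z,\qquad 0\leq s\leq 1.
\]
Along any lift of this path the heart $\mc P((0,1])$ is constant, because the imaginary part is~\cite[Section 5]{bayer}. The path therefore has no lift starting at $\sigma$: the object $E[1]$ would stay in the heart, which forces $w(E)>0$. We show that it has a lift $\omega_s$ starting at $\omega$, and this is a contradiction. By Bridgeland's deformation theorem, it suffices to find a support constant for $\omega_s$ which is independent of $s$, as long as $\omega_s$ is defined.

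By compactness of $K_0(\omega)$ there are $c,\delta>0$ such that $\re Z_s(A)\geq c\|\cl(A)\|$ for all $s$ and all $\omega$-semistable $A$ of phase in $[0,\delta]$. The same holds for $-\re Z_s$ and phases in $[1-\delta,1]$. For phases in $[\delta,1-\delta]$, the norm is bounded by a multiple of $\im Z$. Hence, for a large $\lambda$,
\[
\pm\re Z_s(A)+\lambda\im Z(A)\geq c\|\cl(A)\|
\]
with the plus sign on $\mc P_\omega((0,\frac12])$ and the minus sign on $\mc P_\omega((\frac12,1])$.

Now let $A$ be an $\omega_s$-semistable object of the heart. There is an exact sequence $0\to A'\to A\to A''\to0$ with $A'\in\mc P_\omega((\frac12,1])$ and $A''\in\mc P_\omega((0,\frac12])$. The subobject $A'$ has no larger $Z_s$-phase than $A$, and no larger imaginary part. This gives $-\re Z_s(A')\leq|Z_s(A)|$ if the phase of $A$ is less than $1$, and for phase $1$ the inequality is clear. In the same way $\re Z_s(A'')\leq|Z_s(A)|$. Adding the estimates for $A'$ and $A''$, we get $c\|\cl(A)\|\leq(2+\lambda)|Z_s(A)|$.
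\end{proof}

\subsection{Small subsurfaces}

All angles are now measured in units of $\pi$. Take a ribbon graph with one face and two edges $X,Y$, and assign lengths to the edges and angles $\geq1$ to the corners. Attach a half-strip orthogonally to each side of each edge, and fill each corner of angle $\theta$ with an infinite sector of angle $\theta-1$. We use the following three graphs.
\begin{itemize}
\item[(T)] The edges join a zero $p$ to two further, distinct, zeros. The corners at $p$ have angles $\theta$ and $\mu-\theta$, where $\mu=m_p$.
\item[(P)] The same, but the two outer vertices are simple poles.
\item[(H)] Both edges are loops at a zero $p$, and their ends alternate. The corners have angles $\theta,\ \mu-\theta,\ \theta,\ m_p-\mu-\theta$, for an integer $3\leq\mu\leq m_p/2$.
\end{itemize}
We call the resulting flat surface a \textit{model}. It is given by a quadratic differential with one pole of order $k+4$ at infinity, where $k+2$ is the total angle of the sectors. For (T) and (P) it has genus zero, and $k$ is the sum of the orders of the vertices. For (H) it has genus one, and $k=m_p-6$. The differential is a square in case (T) if all three orders are even, and in case (H) if $m_p$ is even and $\mu$ is odd. We grade the edges so that their phases satisfy $\phi_Y=\phi_X+\theta$, and we use the same letter for a graded saddle connection and its class.

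The \textit{core} of a model is the convex hull of its conical points. It contains all geodesics of finite length, and a trajectory which leaves it does not return~\cite[Section 2.3]{hkk}. For $1\leq\theta\leq\mu-1$ the core is $X\cup Y$.

The family of models extends continuously to $0<\theta<1$. A saddle connection $W=Y-X$ then appears, and the half-strips and sectors are attached to the boundary of a larger core. For (T) this core is the triangle with sides $X,Y,W$. For (H) it is the cylinder formed by two such triangles glued along $X$ and $Y$. For (P) it is a cylinder with one boundary circle folded onto $W$ and the other a loop at $p$. In the last two cases the core contains a saddle connection of class $Y+W=2Y-X$. For (T) we also allow $\mu-1<\theta<\mu$, where the core is a triangle on the other side of $X\cup Y$.

Let $\psi_t$ be a family of models parametrized by a finite tree. We call a set $\Theta$ of pairs $(t,\phi)$ \textit{tame} if it is open in $\phi$ for each $t$, and if the trajectories of $\psi_t$ of phase $\phi$ spend a uniformly bounded time in the core for $(t,\phi)\in\Theta$. For (T), the set of all pairs is tame. For (P) and (H), we take all phases when $\theta\geq 1$, and a sufficiently small neighborhood of the phase of $2Y-X$ when $\theta<1$.

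The next lemma is a version of the operations of breaking up a zero and bubbling a handle~\cite{kz,mz}.

\begin{lemma}\label{lem_glue}
Let $\varphi^0$ be a quadratic differential of finite area with a zero of order $k$. If it is a square, assume that the $\psi_t$ are squares too. Fix a tame set $\Theta$ and a parameter $t_0$.

One can replace a neighborhood of this zero by a neighborhood of the rescaled core of $\psi_t$, so as to obtain a family $\varphi_t$ in a marked component $\mc Q$ with the following properties. Call a finite-length geodesic \emph{short} if it lies in the core, and let $\Lambda\subset\Gamma_\RR$ be the plane spanned by $X$ and $Y$.
\begin{enumerate}
\item There is a projection $\rho:\Gamma_\RR\to\Lambda$ such that $|Z_t(\rho\gamma)|\leq\frac12|Z_t(\gamma)|$ for every finite-length geodesic $\gamma$ of $\varphi_t$ which is not short and whose phase satisfies $(t,\phi)\in\Theta$.
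\item At $t_0$, an element of $\Gamma$ whose period is parallel to a short saddle connection lies in $\Lambda$.
\end{enumerate}
The $\varphi_t$ are squares if and only if $\varphi^0$ is.
\end{lemma}

\begin{proof}
Let $U$ be a small regular polygon around the zero, and triangulate its complement $S'$ by geodesic segments. Near infinity, $\psi_t=z^k(1+O(1/z))dz^2$. After rescaling the coordinate, $\eta^2\psi_t$ therefore converges to $z^kdz^2$ near $\partial U$ as $\eta\to0$, uniformly in $t$. So the core of $\eta^2\psi_t$ lies in a region $U_t$ with polygonal boundary whose side vectors are close to those of $U$.

We deform the triangles of $S'$ slightly so that its boundary has these side vectors. The obstruction is linear and lies in the second cohomology of $S'$, relative to its boundary and singular points, with coefficients in $\CC\sqrt{\varphi^0}$. By duality this group vanishes if $\varphi^0$ is not a square. If $\varphi^0$ is a square, the only condition is that the side vectors sum to zero, and this holds because $\sqrt{\psi_t}$ is holomorphic on $U_t$. Let the deformation depend linearly on the change in the side vectors, and glue $U_t$ to $S'$. This defines $\varphi_t$. We transport the marking continuously in $t$ and $\eta$.

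We may further perturb the triangles while fixing the side vectors. As $U_t$ retracts to $X\cup Y$, this adds to the periods an arbitrary small linear function which vanishes on $\Lambda$. A generic choice gives (2).

Let $\gamma$ be as in (1). It is not contained in $U_t$. Its length is therefore bounded below, and the number of its passages through $U_t$ or a triangle of $S'$ is at most a constant times its length. Both bounds are independent of $t$ and of small $\eta$.

Consider one passage through $U_t$. Outside the core, the direction pointing away from the core turns by at most $\pi$ along a trajectory, and by $(k+2)\pi$ along a full circuit. So the passage goes around the core a bounded number of times. By tameness, its part inside the core has bounded length for $\psi_t$. Hence the passages fall into finitely many homotopy classes of paths between sides of $U_t$ and conical points.

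It follows that $\|\gamma\|\leq C|Z_t(\gamma)|$, with $C$ independent of $\eta$. On the other hand, $Z_t\circ\rho=O(\eta)$ for any fixed projection $\rho$. So (1) holds for small $\eta$.
\end{proof}

\subsection{Objects of short saddle connections}

Suppose that $\mc D$ realizes the component $\mc Q$ of Lemma~\ref{lem_glue}. Let $\sigma_t$ and $\omega_t$ be the stability conditions on $\mc D$ and $\mc F$ given by $\varphi_t$. We assume that $Z_{t_0}$ is injective on $\Lambda$.

\begin{lemma}\label{lem_light}
Let $(t,\phi)\in\Theta$.
\begin{enumerate}
\item Let $E$ be $\sigma_t$-semistable of phase $\phi$, with class in $\Lambda$. Then the class of each stable factor of $E$ is a non-negative real combination of short saddle connections of phase $\phi$.
\item If $t=t_0$ and $\gamma$ is a short saddle connection of phase $\phi$, then there is a $\sigma_t$-stable object of phase $\phi$ with class in $\RR_{>0}\gamma$.
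\end{enumerate}
\end{lemma}

\begin{proof}
By tameness, the short geodesics with phase near $\phi$ are finitely many saddle connections. Apply Theorem~\ref{thm_hkk} and Lemma~\ref{lem_glue}(1). They show that $K_\phi(\omega_t)$ is the convex hull of the points $\gamma/|Z_t(\gamma)|$, for $\gamma$ short of phase $\phi$, together with a set on which $|Z_t\circ\rho|\leq\frac12$. So the function $w=\re(e^{-i\pi\phi}Z_t\circ\rho)$ is at most $1$ on $K_\phi(\omega_t)$, with equality exactly on the convex hull of the former points.

In (1), Lemma~\ref{lem_cone} gives $w(E_j)\leq|Z_t(E_j)|$ for each stable factor $E_j$. Since $w(E)=|Z_t(E)|$, all of these are equalities, and (1) follows.

In (2), Lemma~\ref{lem_cone} gives $\gamma/|Z_t(\gamma)|\in K_\phi(\sigma_t)$. Hence there are $\sigma_t$-semistable objects $E$ with $w(E)>\frac12|Z_t(E)|$ and phase $\phi'$ arbitrarily close to $\phi$. For $\phi'\neq\phi$ close to $\phi$ we have $|Z_t\circ\rho|\leq\frac12$ on $K_{\phi'}(\omega_t)$. So Lemma~\ref{lem_cone} forces $\phi'=\phi$. By Lemma~\ref{lem_glue}(2), any stable factor of $E$ has class in $\RR_{>0}\gamma$.
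\end{proof}

For a graded short saddle connection $\gamma$, let $\mc A_\gamma\subset\mc D$ be the extension closure of the stable objects of phase $\phi_\gamma$ with class in $\RR_{>0}\gamma$. Angle brackets will also denote extension closure.

\begin{lemma}\label{lem_rotate}
Suppose that the family contains a path along which $\theta$ increases from a value less than $1$ to a value $\geq\mu-1$.
\begin{enumerate}
\item The category $\mc A_\gamma$ is constant along any interval on which $\gamma$ is a short saddle connection with $(t,\phi_\gamma)\in\Theta$.
\item If $\gamma$ is such a saddle connection for all $\theta<1$ on the path, and $\phi_Y<\phi_\gamma<\phi_X+1$, then $\mc A_\gamma\subset\langle\mc A_Y,\mc A_X[1]\rangle$.
\item $\Hom(\mc A_Y,\mc A_X[j])=0$ for $j<\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E$ be a stable object of $\mc A_\gamma$ at one point of the interval, and suppose that it first ceases to be stable at $t_1$. It is still semistable there. Either $Z_{t_1}$ is injective on $\Lambda$, or the core is $X\cup Y$ and $\gamma$ is one of the two edges. In both cases Lemma~\ref{lem_light}(1) shows that the stable factors of $E$ have classes proportional to $\gamma$. They remain stable, with equal phases, near $t_1$. So $E$ is not stable anywhere near $t_1$, a contradiction.

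(2) At $\theta=1$ the objects of $\mc A_\gamma$ are semistable of phase $\phi_Y=\phi_X+1$. Their stable factors have classes in the cone spanned by $Y$ and $-X$. These factors remain stable for $\theta$ slightly larger than $1$. There $X$ and $Y$ are the only short saddle connections, because $\mu\geq3$, and they are not parallel. By Lemma~\ref{lem_light}(1), each factor has class proportional to $X$ or to $Y$.

(3) At $\theta=\mu-1$, the stable objects of $\mc A_Y$ and of $\mc A_X[\mu-1]$ have the same phase and non-proportional classes. The claim follows.
\end{proof}

\subsection{Proof of the second main theorem}

We use the existence theorem of Masur--Smillie~\cite{ms}. Ignoring marked regular points, every list of orders $\geq-1$ with sum $4g-4$ occurs for a non-square differential of genus $g$, except for $\emptyset$, $(1,-1)$, $(4)$ and $(3,1)$. Every list of even non-negative orders with that sum occurs for a square.

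\begin{proof}[Proof of Theorem~\ref{thm2}(1)]
Choose a third zero $r$. By our hypothesis, the stratum in which $p,q,r$ are merged into one zero is non-empty. So Lemma~\ref{lem_glue} places any family of models of type (T) in the given stratum.

Start, at $t_0$, from a model whose core is a triangle with vertices $p,q,r$ in counterclockwise order. Grade its sides $X=pq$, $Y=pr$, $W=qr$ so that $\phi_X<\phi_Y<\phi_W<\phi_X+1$. The angles at $p$, $q$, $r$ are
\[
\phi_Y-\phi_X,\qquad \phi_X+1-\phi_W,\qquad \phi_W-\phi_Y.
\]
Opening any one of them gives a path as in Lemma~\ref{lem_rotate}. If the angle at $q$ is opened to almost $m_q$, the core is again a triangle. Its vertices are $q,p,r$ in counterclockwise order, and its first two graded sides are $X$ and $Y'=W[m_q-1]$. Repeating this step at $p$, and then at $q$, gives triangles whose first two sides are $X,Y''$ and $X,Y'''$. Our family consists of these four triangles and the three paths issuing from each. The category $\mc A_X$ is the same for all four triangles, and it is non-zero by Lemma~\ref{lem_light}(2).

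For a subcategory $\mc B$, let $\deg\mc B=\{j\mid\Hom(\mc A_X,\mc B[j])\neq0\}$. Put
\[
I=\deg\mc A_X,\qquad V=\deg\mc A_Y,\qquad V'=\deg\mc A_{Y'},\qquad V''=\deg\mc A_{Y''}.
\]
Comparison of phases, Lemma~\ref{lem_rotate}(3) and Serre duality give
\[
0\in I\subset[0,d],\qquad V\subset[0,d-m_p],\qquad V'\subset[0,d-m_q].
\]
Lemma~\ref{lem_rotate}(2), applied at the three corners of the first triangle, gives
\[
\mc A_X\subset\langle\mc A_Y,\mc A_W[-1]\rangle,\qquad
\mc A_Y\subset\langle\mc A_X,\mc A_W\rangle,\qquad
\mc A_W\subset\langle\mc A_Y,\mc A_X[1]\rangle.
\]
Since $\deg(\mc A_W[-1])=V'+m_q$, we obtain
\[
I\subset V\cup(V'+m_q),\qquad V\subset I\cup(V'+m_q-1),\qquad V'+m_q\subset I\cup(V+1).
\]

We may assume $d\leq m_p+m_q-2$, as otherwise there is nothing to prove. Then $V\subset[0,m_q-2]$, and the three inclusions say that
\[
I\cap[0,m_q)=V,\qquad I\cap[m_q,\infty)=V'+m_q.
\]
The same argument for the second and third triangles gives
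\[
I\cap[0,m_p)=V',\qquad I\cap[m_p,\infty)=V''+m_p,\qquad I\cap[0,m_q)=V''.
\]
Therefore $I$ is preserved by the map which sends $j$ to $j+m_p$ if $j<m_q$, and to $j-m_q$ otherwise. We conclude as in the periodicity theorem of Fine--Wilf~\cite{fw}. On $[0,m_p+m_q)$ this map is addition of $m_p$ modulo $m_p+m_q$, so the orbit of $0$ consists of all multiples of $\gcd(m_p,m_q)$ in that interval. Hence $m_p+m_q-\gcd(m_p,m_q)\in I\subset[0,d]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(2)]
Let $p$ have index $m$. In genus zero there are at least four poles, and we use (P), so that $\mu=m$. In positive genus we use (H). There we take $\mu=\lfloor m/2\rfloor$ for a stratum of non-squares, and we let $\mu$ be the odd one of $m/2$ and $m/2-1$ for a stratum of squares. In every case $k\geq5$, so the differential $\varphi^0$ required in Lemma~\ref{lem_glue} exists. Let $\theta$ run from $1/2$, at $t_0$, to $\mu-1$. We show that $d\geq\mu$.

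By Lemma~\ref{lem_light}(2) there is a $\sigma_{t_0}$-stable object $E$ whose class is a positive multiple of $2Y-X$. By Lemma~\ref{lem_rotate}(2) we can choose it in $\langle\mc A_Y,\mc A_X[1]\rangle$. Suppose that $d<\mu$. Lemma~\ref{lem_rotate}(3) and Serre duality give
\[
\Hom(\mc A_X,\mc A_Y)=0,\qquad \Hom(\mc A_Y,\mc A_X[2])=0.
\]
So there are no extensions between $\mc A_Y$ and $\mc A_X[1]$ in either direction, and $E$ is a direct sum of an object of each. Both summands are non-zero in view of the class of $E$. This contradicts the stability of $E$.
\end{proof}

\appendix

\section{A matching lemma}
\label{sec_matching}

\begin{lemma}\label{lem_matching}
Let $\alpha\geq1$ and $\beta=2\alpha+1$, and let $N>2\alpha$ be even. Then $\{1,\ldots,N\}$ can be divided into pairs with differences $\alpha$ or $\beta$, in such a way that $N$ is paired with $N-\beta$.
\end{lemma}

\begin{proof}
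Any $2\alpha$ consecutive integers can be divided into pairs with difference $\alpha$. Removing such blocks from the bottom, we may assume $2\alpha<N\leq4\alpha$. Let $T_i$ be the sequence $(i+\alpha,\,i,\,i+\beta)$. The sequence
\[
\beta,\ T_1,\ T_2,\ \ldots,\ T_\alpha
\]
lists each of $1,\ldots,3\alpha+1$ once, and its cyclically consecutive entries differ by $\alpha$ or $\beta$.

Suppose that $N=2\alpha+1+j$ with $1\leq j\leq\alpha$. Take the pairs $(i,i+\alpha)$ for $j<i\leq\alpha$. What remains is the sequence $\beta,T_1,\ldots,T_j$, which has even length because $N$ is even. Pair off its consecutive entries. The last pair is $(j,N)$.

Otherwise $N=3\alpha+1+j$ with $1\leq j<\alpha$. Take the pairs $(i,i+\beta)$ and $(i+\alpha,i+\alpha+\beta)$ for $1\leq i\leq j$. The last of these contains $N$. What remains is the sequence $T_{j+1},\ldots,T_\alpha,\beta$, again of even length, and we pair off its consecutive entries.
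\end{proof}

\begin{thebibliography}{CHQ24}

\bibitem[Bay19]{bayer} A.~Bayer. A short proof of the deformation property of Bridgeland stability conditions. \textit{Math. Ann.} 375 (2019), 1597--1613.

\bibitem[BH99]{bh} M.~Bridson and A.~Haefliger. \textit{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[BK23]{bk} R.~Bocklandt and J.~van de Kreeke. Deformations of gentle $A_\infty$-algebras. Preprint, 2023.

\bibitem[Bri07]{bri} T.~Bridgeland. Stability conditions on triangulated categories. \textit{Ann. of Math.} 166 (2007), 317--345.

\bibitem[BS15]{bs} T.~Bridgeland and I.~Smith. Quadratic differentials as stability conditions. \textit{Publ. Math. IH\'ES} 121 (2015), 155--278.

\bibitem[CHQ23]{chq1} M.~Christ, F.~Haiden, and Y.~Qiu. Perverse schobers, stability conditions and quadratic differentials I. arXiv:2303.18249.

\bibitem[CHQ24]{chq2} M.~Christ, F.~Haiden, and Y.~Qiu. Perverse schobers, stability conditions and quadratic differentials II: relative graded Brauer graph algebras. arXiv:2407.00154.

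\bibitem[FW65]{fw} N.~J.~Fine and H.~S.~Wilf. Uniqueness theorems for periodic functions. \textit{Proc. Amer. Math. Soc.} 16 (1965), 109--114.

\bibitem[Hai21]{hai} F.~Haiden. 3-d Calabi--Yau categories for Teichm\"uller theory. arXiv:2104.06018.

\bibitem[HKK17]{hkk} F.~Haiden, L.~Katzarkov, and M.~Kontsevich. Flat surfaces and stability structures. \textit{Publ. Math. IH\'ES} 126 (2017), 247--318.

\bibitem[IQ18]{iq} A.~Ikeda and Y.~Qiu. $q$-Stability conditions on Calabi--Yau-$\mathbb X$ categories. arXiv:1807.00469.

\bibitem[KZ03]{kz} M.~Kontsevich and A.~Zorich. Connected components of the moduli spaces of Abelian differentials with prescribed singularities. \textit{Invent. Math.} 153 (2003), 631--678.

\bibitem[LC07]{lc} J.~Le and X.-W.~Chen. Karoubianness of a triangulated category. \textit{J. Algebra} 310 (2007), 452--457.

\bibitem[Lur17]{lurie} J.~Lurie. \textit{Higher Algebra}. 2017.

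\bibitem[MMS09]{mms} E.~Macr\`i, S.~Mehrotra, and P.~Stellari. Inducing stability conditions. \textit{J. Algebraic Geom.} 18 (2009), 605--649.

\bibitem[MS93]{ms} H.~Masur and J.~Smillie. Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms. \textit{Comment. Math. Helv.} 68 (1993), 289--307.

\bibitem[MW14]{mw} Y.~Minsky and B.~Weiss. Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges. \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014), 245--284.

\bibitem[MZ08]{mz} H.~Masur and A.~Zorich. Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials. \textit{Geom. Funct. Anal.} 18 (2008), 919--987.

\bibitem[Pol07]{pol} A.~Polishchuk. Constant families of t-structures on derived categories of coherent sheaves. \textit{Mosc. Math. J.} 7 (2007), 109--134.

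\bibitem[Rin76]{ringel} C.~M.~Ringel. Representations of $K$-species and bimodules. \textit{J. Algebra} 41 (1976), 269--302.

\end{thebibliography}

\end{document}
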